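\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{questions}[theorem]{Questions}

\numberwithin{equation}{theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hE}{\widehat{E}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{Prime Divisors and Artin's List in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Artin's conjectured classification of non-commutative surfaces in every dimension $d\geq 3$. Let $D$ be the division ring of a finitely generated domain of growth $O(n^d)$, and suppose that $D$ has a prime divisor whose residue ring is a function field $K$ in $d-1$ variables. If the induced automorphism $\sigma$ of $K$ satisfies $\trdeg(K/K^\sigma)\geq 2$, then $D$ is either the skew function field $K(t;\sigma)$ or its fixed ring under an involution. We need no Noetherian or homological hypothesis, and the characteristic is arbitrary. We then describe the automorphisms and fixed rings of these division rings.
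\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
Let $k$ be an algebraically closed field. Artin \cite{Artin} conjectured that the function field of a non-commutative projective surface is finite over its centre, or is a skew function field $K(t;\sigma)$ or $K(t;\delta)$ over the function field $K$ of a curve, or is the function field of a Sklyanin algebra; see also \cite{SV}. The last of these is the fixed ring of an involution of $K(t;\sigma)$, with $K$ elliptic \cite{Artin,VdB}. Artin studied such division rings through their \textit{prime divisors}, that is, their discrete valuations. If a prime divisor has a commutative residue field $K$, then conjugation by a uniformizer induces an automorphism $\sigma$ of $K$, and the pair $(K,\sigma)$ often determines the completion.

\begin{theorem}\cite[\S8.2]{Zheglov}\label{thm_local}
Let $D$ be a division ring with a prime divisor whose residue field $K$ is commutative. If $\sigma$ has infinite order, then the completion of $D$ is the skew Laurent series ring $K(\!(t;\sigma)\!)$.
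\end{theorem}

The difficulty in any birational classification lies in passing from the completion to $D$ itself. One has to find a copy of $K$ inside $D$, or inside a small extension of $D$, although $K$ is given only as a subquotient. The known classification theorems for graded domains of higher dimension, such as \cite{RS,Sierra}, begin with an algebra which is already contained in $K[t^{\pm1};\sigma]$.

Even the $q$-division ring $k_q(x,y)=k(y)(x;\sigma)$, where $\sigma(y)=qy$, sits inside its completion in a complicated way. Looking among its fixed rings for division rings missing from Artin's list, Fryer obtained the following result. Its second part answers questions of Artamonov and Cohn \cite{AC}.

\begin{theorem}\cite{Fryer}\label{thm_fryer}
Suppose that $k$ has characteristic zero and that $q$ is not a root of unity, and let $D=k_q(x,y)$.
\begin{enumerate}[(i)]
\item Every finite group of monomial automorphisms of $D$ has fixed ring isomorphic to $D$.
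\item There are Laurent series $z\notin D$ with $zDz^{-1}=D$, and others with $zDz^{-1}\subsetneq D$.
\end{enumerate}
\end{theorem}

In this paper we show that from dimension three onwards a single prime divisor can determine the whole division ring, and that the answer has the shape which Artin predicted for surfaces. Call a prime divisor \textit{wide} if its residue ring is a finitely generated field $K$ and $\trdeg(K/K^\sigma)\geq2$. This holds, for instance, if $\sigma$ has a dense orbit on a variety of dimension at least two with function field $K$. An automorphism of $K(t;\sigma)$ is \textit{reversing} if it interchanges the valuations at $t=0$ and $t=\infty$. Our main result is proved in \S\ref{embedding} and \S\ref{dense}.

\begin{theorem}[Theorem~\ref{thm_main}]\label{intro_main}
Let $A$ be a finitely generated domain over $k$ of growth $O(n^d)$, with division ring of fractions $D$. Suppose that $D$ has a wide prime divisor whose residue field $K$ has transcendence degree $d-1$. Then exactly one of the following holds:
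\begin{enumerate}[(i)]
\item $D\cong K(t;\sigma)$;
\item $D\cong K(t;\sigma)^{\varphi}$ for a reversing involution $\varphi$.
\end{enumerate}
\end{theorem}

In particular, this gives the birational classification of the higher-dimensional analogues of the Sklyanin algebra and other elliptic algebras. These are the graded algebras $T$ with a central element $g$ such that $T/gT$ is a twisted homogeneous coordinate ring $B(X,\mathcal L,\sigma)$, where $\dim X\geq2$ and $\sigma$ is numerically trivial with a dense orbit (Theorem~\ref{thm_graded}). In \S\ref{consequences} we also take up, for the rings of Theorem~\ref{intro_main}, the questions behind Theorem~\ref{thm_fryer}.

\begin{theorem}[Theorem~\ref{thm_autos}, Theorem~\ref{thm_fixed}]\label{intro_autos}
Let $D$ be as in Theorem~\ref{intro_main}, and let $E=K(t;\sigma)$.
\begin{enumerate}[(i)]
\item Up to an inner automorphism, every automorphism of $E$ preserves $K$ and sends $t$ into $Kt^{\pm1}$. Every automorphism of $D$ extends to $E$.
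\item If a non-zero Laurent series $z$ satisfies $zEz^{-1}\subseteq E$, then $z\in E$.
\item The fixed ring of $D$ under a finite group of order invertible in $k$ again has one of the two forms in Theorem~\ref{intro_main}, over a subfield of finite index in $K$.
\end{enumerate}
\end{theorem}

Part (i) is in the spirit of Artamonov's results \cite{Artamonov} on quantum rational functions in at least three variables. We stress that we do not prove Artin's conjecture itself: a surface has no wide prime divisor, and Theorem~\ref{intro_main} is false without wideness (Remark~\ref{rem_wide}).

The proof is elementary, but it is modelled on the algebraicity theorems for foliations of Bogomolov--McQuillan \cite{BM} and Bost \cite{Bost}, and on the determinant method in transcendence theory. We first bound the rank of the transposed multiplication table of $A$. We deduce that the series representing elements of $A$ can be multiplied on both sides so as to acquire very long gaps, and so can be conjugated into $K(t;\sigma)$. We then classify the dense division subalgebras of $K(t;\sigma)$ by studying its bimodules.

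\section{Definitions and Notation}\label{notation}
Throughout, $k$ is an algebraically closed field of any characteristic. All algebras, homomorphisms, bimodules and unadorned tensor products are over $k$.

Let $K$ be a finitely generated field extension of $k$ and $\sigma$ an automorphism of $K$. The pair $(K,\sigma)$ is \textit{wide} if $\trdeg(K/K^\sigma)\geq2$. In this case $\sigma$ has infinite order and $(K,\sigma^p)$ is wide for all $p\neq0$. With the relation $tf=\sigma(f)t$, we write
\[R=K[t^{\pm1};\sigma]\ \subset\ E=K(t;\sigma)\ \subset\ \hE=K(\!(t;\sigma)\!).\]
The valuations of $E$ at $t=0$ and $t=\infty$ are denoted by $\nu_0$ and $\nu_\infty$. A division subalgebra of $E$ is \textit{dense} if it is dense for $\nu_0$; equivalently, it has value group $\ZZ$ and residue field $K$. An automorphism of $E$ is \textit{standard} if it preserves $K$ and sends $t$ into $Kt$ or $Kt^{-1}$. We write $c_z$ for the map $r\mapsto zrz^{-1}$.

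The \textit{height} $\hgt(r)$ of $r\in E$ is the least $H$ such that $r=PQ^{-1}$ with $P,Q\in K[t;\sigma]$ of degree at most $H$. Two polynomials have a common right multiple whose degree is at most the sum of their degrees. Hence $\hgt(r\pm r')$ and $\hgt(rr')$ are at most $\hgt(r)+\hgt(r')$. For $r\neq0$ we also have $\hgt(r^{-1})=\hgt(r)$ and $|\nu_0(r)|\leq\hgt(r)$.

We will use \textit{Casorati's lemma}: if $\tau$ is an automorphism of a field, then $g_1,\dots,g_p$ are linearly independent over the fixed field of $\tau$ if and only if the matrix $(\tau^i(g_j))_{1\leq i,j\leq p}$ is invertible.

Let $A$ be a domain generated by a finite-dimensional subspace $F_1\ni1$, and put $F_n=F_1^n$. We say that $A$ has \textit{growth $O(n^d)$} if $\dim F_n=O(n^d)$. Such a domain is Ore, and we write $D=Q(A)$. A \textit{prime divisor} of $D$ is a surjective valuation $\nu:D^\times\to\ZZ$ which is trivial on $k$. It is \textit{linearly bounded} if there is an integer $h\geq1$ with $|\nu(a)|\leq hn$ for all non-zero $a\in F_n$. Neither this condition nor the growth condition depends on $F_1$.

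For the rest of this section let $\nu$ be a wide prime divisor of $D$, with residue pair $(K,\sigma)$. We need a $k$-linear version of Theorem~\ref{thm_local}, and include the short proof.

\begin{lemma}\label{lem_local}
The completion of $D$ at $\nu$ is isomorphic to $\hE$ as a valued $k$-algebra.
\end{lemma}
\begin{proof}
Let $\mathcal O$ be the completed valuation ring and $\fm$ its maximal ideal. Since $\sigma$ has infinite order, the bimodules $\fm^j/\fm^{j+1}$, $j\geq0$, are pairwise non-isomorphic simple modules over the commutative ring $K\otimes K$. So all Ext groups between two different ones vanish. In particular the Hochschild groups $H^2(K,\fm^j/\fm^{j+1})$ vanish for $j\geq1$, and the algebra map $\mathcal O\to K$ splits, step by step. In the same way the bimodule map $\fm\to\fm/\fm^2$ splits, which gives a uniformizer $t$ with $tf=\sigma(f)t$.
\end{proof}

We therefore regard $D$ as a dense subring of $\hE$, and write $\nu$ for the valuation of $\hE$ as well.

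Fix non-zero generators $f_0=1,f_1,\dots,f_\ell$ of the field $K$, and let $V$ be their $k$-span. Let $L$ be $k$ or $K^\sigma$, and put $e=\trdeg(K/L)$. The extension $K/L$ is separable, so the completion of $K\otimes_LK$ along the diagonal is a power series ring over $K$ in $e$ variables. Order its monomials by degree and then lexicographically. For a finite-dimensional $k$-subspace $W\subseteq K$, let $\Gamma_L(W)\subset\ZZ^e$ be the set of lowest exponents of the non-zero series in the $K$-span of $1\otimes W$.

\begin{lemma}\label{lem_exponents}
We have $|\Gamma_L(W)|\leq\dim_LLW$, with equality if $L=k$. For each $j$ the set $\Gamma_L(W\sigma^j(V))$ contains $\Gamma_L(W)$ and its translates by the $e$ standard basis vectors. Consequently
\[\dim_L L\,\sigma^{j_1}(V)\cdots\sigma^{j_n}(V)\geq\binom{n+e}{e}.\]
\end{lemma}
\begin{proof}
The number of lowest exponents is the dimension of the $K$-span. If $L=k$ this is $\dim W$, because $K\otimes K$ is a Noetherian domain and embeds in its completion. The space $\sigma^j(V)$ contains $1$ and its differentials span $\Omega_{K/L}$, so $\Gamma_L(\sigma^j(V))$ contains $0$ and the standard basis vectors. Finally, lowest exponents add under multiplication.
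\end{proof}

Taking a common denominator, choose $b_0,\dots,b_\ell,b_*\in A$ such that $b_ib_0^{-1}$ has leading term $f_i$ and $b_*b_0^{-1}$ has leading term $t$. We enlarge $F_1$ to contain these elements. Put $m_n=2n\nu(b_0)$ and
\[W_{n,v}=(kb_0+\dots+kb_\ell)^n\,b_*^{\,v}\,b_0^{\,n-v}\quad(0\leq v\leq n),\qquad W_n=\sum_{v=0}^nW_{n,v}\subseteq F_{2n}.\]
The elements of $W_{n,v}$ have valuation at least $m_n+v$. Their coefficients of $t^{m_n+v}$ form a non-zero multiple of a space $\sigma^{j_1}(V)\cdots\sigma^{j_n}(V)$, to which Lemma~\ref{lem_exponents} applies. A first consequence is an inequality of the kind proved by Izumi \cite{Izumi} for commutative local rings.

\begin{lemma}\label{lem_izumi}
If $A$ has growth $O(n^d)$ and $\trdeg(K/k)=d-1$, then $\nu$ is linearly bounded.
\end{lemma}
\begin{proof}
The lower bound on $\nu$ is clear. Choosing elements of the $W_{n,v}$ with independent leading terms, we get a subspace $U_n\subseteq F_{2n}$ of dimension at least $n^d/(d-1)!$ whose non-zero elements have valuations in $[m_n,m_n+n]$. Suppose that $a\in F_p$ has $\nu(a)=n+1\geq2$. The spaces $a^jU_n$ with $0\leq j\leq n/p$ lie in $F_{3n}$ and have disjoint sets of valuations, so their sum is direct. Thus $(n/p)\,n^d/(d-1)!\leq\dim F_{3n}$, which bounds $n/p$.
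\end{proof}

\section{An embedding into a skew function field}\label{embedding}
This section is devoted to the following result, which needs only polynomial growth of some degree.

\begin{theorem}\label{thm_embedding}
Let $A$ be a finitely generated domain of finite Gelfand--Kirillov dimension, and let $\nu$ be a linearly bounded wide prime divisor of $D=Q(A)$, with residue pair $(K,\sigma)$. Then there is an embedding $\rho:D\to K(t;\sigma)$ with dense image such that $\nu_0\circ\rho=\nu$.
\end{theorem}

We keep the notation of \S\ref{notation}, including the constant $h$. To a series $a=\sum a_lt^l$ we attach the $\ZZ\times\ZZ$ matrix defined by $t^ia=\sum_ja[i,j]\,t^j$, so that
\[a[i,j]=\sigma^i(a_{j-i})\in K.\]
Extending $K$-linearly, we obtain a representation $c\mapsto(c[i,j])$ of the $K$-algebra $K\otimes A$. We call $j-i$ the \textit{offset} of the position $(i,j)$. If $c$ lies in $\cF_n:=K\otimes F_n$, then its entries of offset less than $-hn$ vanish. Letting $\sigma$ act on the first tensor factor shifts matrices along the diagonal:
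\[\sigma(c)[i+1,j+1]=\sigma(c[i,j]).\]

Wideness enters through the next lemma. It says that about $n$ diagonals can be prescribed along about $n^2$ consecutive rows.

\begin{lemma}\label{lem_interpolation}
Let $I$ be an interval of at most $\binom{n+2}{2}$ integers. The entries
\[c[i,\,i+m_n+v],\qquad i\in I,\quad 0\leq v\leq n,\]
of an element $c\in K\otimes W_n$ can be prescribed arbitrarily. All entries of $c$ of offset less than $m_n$ vanish.
\end{lemma}
\begin{proof}
Elements of $K\otimes W_{n,v}$ vanish at offsets less than $m_n+v$. By Lemma~\ref{lem_exponents} with $L=K^\sigma$, the coefficients of $t^{m_n+v}$ in $W_{n,v}$ include $|I|$ elements which are independent over $K^\sigma$. By Casorati's lemma, the entries of offset $m_n+v$ in the rows $I$ can be prescribed using $K\otimes W_{n,v}$. Now treat $v=0,1,\dots,n$ in turn.
\end{proof}

Let $\{u_\alpha\}$ be a basis of $F_n$. Let $\rk(n)$ be the rank, over $D$ or equivalently over $\hE$, of the matrix whose $(\alpha,\beta)$ entry is $u_\beta u_\alpha$. The order of the factors matters, since $(u_\alpha u_\beta)$ has rank one. The growth of $A$ is used only in the following estimate.

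\begin{proposition}\label{prop_rank}
There is a constant $C_1$ such that $\rk(n)\leq C_1n^2$ for all $n\geq1$.
\end{proposition}
\begin{proof}
Choose an integer $g$ with $\dim F_N=O(N^g)$, and put $\lambda=12h(g+2)$. Fix $n$, and let $p=((\lambda+2h)n+1)^2$. We suppose that the matrix has an invertible $s\times s$ submatrix $X$ with $s\geq4p$, and derive a contradiction.

For $w,u\in F_n$ we have
\begin{equation}\label{eq_product}
wu=\sum_{l,j}w_l\,u[l,j]\,t^j=\sum_{l,j}\big(u[l,j]\,t^j\big)\,\sigma^{-j}(w_l),
\end{equation}
where $l\geq-hn$ and $j-l\geq-hn$. Each pair $(l,j)$ contributes a column times a row to $X$, and at most $p$ pairs have $j\leq\lambda n$. So $X=YZ+X'$, where $Z$ has $p$ rows and the entries of $X'$ have valuation greater than $\lambda n$. As $D$ is dense in $\hE$, we may take $Y$ and $Z$ over $D$. Moving a left denominator of $Z$ into $Y$, we may assume that $Z$ has entries in $F_c$ for some $c\geq1$.

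For a column vector $v$ let $\nu(v)$ be the least valuation of an entry. Put
\[\omega(N)=\sum_{j\geq-hN}\dim\{a\in F_N:\nu(a)\geq j\}.\]
This is non-decreasing, and $1\leq\omega(N)\leq3hN\dim F_N$ for $N\geq1$. Any linearly independent subset $\mathcal S$ of $F_N^{\oplus s}$ satisfies
\begin{equation}\label{eq_weight}
\sum_{v\in\mathcal S}(\nu(v)+hN+1)\leq s\,\omega(N),
\end{equation}
with equality if $\mathcal S$ is a basis compatible with the filtration by $\nu$.

Call $N$ \textit{good} if $\dim F_{N+c}\leq2\dim F_N$. For good $N$, the kernel of $Z:F_N^{\oplus s}\to F_{N+c}^{\oplus p}$ has dimension at least $\frac s2\dim F_N$. Take a basis $\mathcal S$ of $F_N^{\oplus s}$ compatible both with this kernel and with the filtration. Then $\nu(Xv)\geq\nu(v)-2hn$ for all $v\in\mathcal S$, and $\nu(Xv)\geq\nu(v)+\lambda n$ if $Zv=0$. Applying \eqref{eq_weight} to the independent subset $X\mathcal S$ of $F_{N+2n}^{\oplus s}$, we obtain
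\[\omega(N+2n)\geq\omega(N)+\tfrac12\lambda n\dim F_N\geq\Big(1+\frac{\lambda n}{6hN}\Big)\omega(N).\]
For $N=2in$ the last factor is $1+(g+2)/i$. By polynomial growth only $O(\log N)$ integers below $N$ fail to be good, so their reciprocals have a finite sum. Hence $\omega(2in)$ is at least a positive constant times $i^{g+2}$. This contradicts $\omega(N)=O(N^{g+1})$.
\end{proof}

\begin{definition}
An element $c\in K\otimes A$ has a \textit{corner} at $(i,j)$ if $c[i,j]\neq0$ and $c[i',j']=0$ for all other positions with $i'\geq i$ and $j'\leq j$.
\end{definition}

A non-zero $a\in A$ has a corner at $(i,i+\nu(a))$ for every $i$. If $c$ has a corner at $(i,j)$ and $c'$ has one at $(j,l)$, then $cc'$ has a corner at $(i,l)$. The next result extends linear boundedness from $A$ to $K\otimes A$.

\begin{proposition}\label{prop_corner}
There is a constant $C_2\geq1$ such that, for all $n\geq1$, every corner of an element of $\cF_n$ has offset at most $C_2n$.
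\end{proposition}
\begin{proof}
Let $c\in\cF_n$ have a corner of offset $l\geq1$. After a shift it is at $(0,l)$. Let $N$ be a multiple of $n$ so large that $N\geq l$ and $lN/n\leq\binom{N+2}2$, and write $m=m_N$. For $0\leq p<N/n$ and $0\leq r<l$, the element
\[c\,\sigma^l(c)\cdots\sigma^{(p-1)l}(c)\cdot b_*^{\,r}b_0^{\,l-r}\in\cF_{2N}\]
has a corner at $(0,\,pl+r+l\nu(b_0))$. Shifting, we find an interval $J$ of $lN/n$ integers and, for each $j\in J$, an element $c_j\in\cF_{2N}$ with a corner at $(2m+N,j)$.

Let $I=[m,m+N]$ and $i\in I$. By Lemma~\ref{lem_interpolation} there is $e_i\in K\otimes W_N$ whose only non-zero entry in the region $i'\geq m$, $j'\leq2m+N$ is at $(i,2m+N)$. Indeed, a position in this region has offset at most $m+N$, and if its offset is at least $m$ then its row lies in $I$. It follows that the only non-zero entry of $u=e_ic_j\in\cF_{4N}$ in the region $i'\geq m$, $j'\leq j$ is at $(i,j)$.

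Write $u=\sum g_\alpha\otimes u_\alpha$, where $\{u_\alpha\}$ is a basis of $F_{4N}$. Every $w\in W_N$ has $\nu(w)\geq m$, so the first equality of \eqref{eq_product} gives
\[\sum_\alpha g_\alpha\,w\,u_\alpha=w_i\,u[i,j]\,t^j+[\text{higher terms}].\]
Multiply on the left by $t^{-j}u[i,j]^{-1}$. We obtain a left $\hE$-linear combination of the functions $w\mapsto wu_\alpha$ which maps $W_N$ into $K[\![t;\sigma]\!]$ and reduces modulo $t$ to
\[w\longmapsto\sigma^{-j}(w_i)=w[-j,\,-j+i].\]
By Lemma~\ref{lem_interpolation}, applied to the rows $-J$, these reductions are $K$-linearly independent as $(i,j)$ runs over $I\times J$. The functions themselves are therefore left independent over $\hE$. Hence
\[(N+1)\,lN/n\leq\rk(4N)\leq16C_1N^2,\]
and so $l\leq16C_1n$.
\end{proof}

We can now produce series with long gaps. Put $M_n=\lfloor n^{4/3}\rfloor$.

\begin{lemma}\label{lem_gap}
For all large $n$ there are non-zero $x_n,y_n\in\hE$, with valuations in $[-hn,C_2n]$, such that the following holds. If $a\in F_n$ and $n'\in\{n,n+1\}$, then the coefficient of $t^j$ in $x_{n'}\,a\,y_n$ vanishes whenever
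\[C_2(3n+1)<j\leq M_n-h(2n+1).\]
\end{lemma}
\begin{proof}
Write $M=M_n$. Let $\Phi(i,j)$ be the span of the $K$-linear functionals $c\mapsto c[i',j']$ on $\cF_n$ with $i'\geq i$ and $j'\leq j$. By shifting, its dimension $\phi(j-i)$ depends only on $j-i$, and $\phi(M)\leq(M+hn+1)^2=O(n^{8/3})$.

Suppose that $\phi(M-1)=\phi(M)$. Then
\[\Phi(i,i+M)=\Phi(i+1,i+M)=\Phi(i+1,i+1+M)\]
for all $i$, so $\Phi(0,M)$ contains every functional of offset at most $M$. For large $n$, Lemma~\ref{lem_interpolation} applied to $W_{\lfloor n/2\rfloor}$ provides at least $\lfloor n/2\rfloor^3/2$ independent functionals of this kind, which is too many. So $\phi(M-1)<\phi(M)$ for large $n$. This gives elements $c_n,c_n'\in\cF_n$ such that
\begin{align*}
c_n[i,j]&=0\ \text{ for } i\geq1,\ j\leq M, & c_n[0,j]&\neq0\ \text{ for some } j\leq M,\\
c_n'[i,j]&=0\ \text{ for } i\geq-M,\ j\leq-1, & c_n'[i,0]&\neq0\ \text{ for some } i\geq-M.
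\end{align*}
Define
\[x_n=\sum_jc_n[0,j]\,t^j,\qquad y_n=\sum_it^{-i}\,c_n'[i,0].\]
Then $x_n$ has the same row $0$ as $c_n$, while $y_n$ has the same column $j$ as $\sigma^j(c_n')$ for every $j$. The positions $(0,\nu(x_n))$ and $(-\nu(y_n),0)$ are corners of $c_n$ and $c_n'$ respectively. So Proposition~\ref{prop_corner} gives the bounds on the valuations.

Let $j$ lie in the stated range, and put $u=c_{n'}\,a\,\sigma^j(c_n')\in\cF_{3n+1}$. The coefficient in question is $u[0,j]$. For $i'\geq1$, row $i'$ of $c_{n'}$ is supported in the columns beyond $M$, so row $i'$ of $u$ is supported in the columns beyond $M-2hn\geq j$. For $j'<j$, column $j'$ of $\sigma^j(c_n')$ is supported in the rows $i'<j-M$, so column $j'$ of $u$ is supported in the rows $i'<j-M+h(2n+1)\leq0$. If $u[0,j]$ were non-zero, $(0,j)$ would therefore be a corner of $u$, contrary to Proposition~\ref{prop_corner}.
\end{proof}

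\begin{proof}[Proof of Theorem~\ref{thm_embedding}]
All implied constants below are independent of $n$ and of $a\in F_n$. Write $\alpha\approx\beta$ if $\nu(\alpha-\beta)\geq n^{4/3}-O(n)$. This relation is preserved when we multiply by elements of valuation at least $-O(n)$, and when we invert elements of valuation $O(n)$. For large $n$, two elements of $E$ of height $O(n)$ with $\alpha\approx\beta$ are equal, because $|\nu_0|\leq\hgt$ on $E^\times$.

For $a\in F_n$, let $P_n(a)\in R$ be the sum of the terms of $x_nay_n$ of degree at most $C_2(3n+1)$, and let $Q_n$ be the same truncation of $x_{n+1}y_n$. Both $P_n(1)$ and $Q_n$ are non-zero. Put
\[\rho_n(a)=P_n(a)P_n(1)^{-1},\qquad r_n=Q_nP_n(1)^{-1}.\]
These elements of $E$ have height $O(n)$, and $\rho_n$ is $k$-linear. By Lemma~\ref{lem_gap},
\[\rho_n(a)\approx x_nax_n^{-1},\qquad r_n\approx x_{n+1}x_n^{-1}.\]
Hence there is an $n_0$ such that for $n\geq n_0$ we have the exact equalities
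\begin{align*}
\rho_n(aa')&=\rho_n(a)\rho_n(a') &&\text{if } a,\,a',\,aa'\in F_n,\\
\rho_{n+1}(a)&=r_n\,\rho_n(a)\,r_n^{-1} &&\text{if } a\in F_n.
\end{align*}
Since $\nu$ is linearly bounded, we may also assume that $\rho_n(a)$ has the same leading term as $x_nax_n^{-1}$ for all non-zero $a\in F_n$.

Let $s_n=r_{n-1}\cdots r_{n_0}$. For $a\in A$, the element $\rho(a)=s_n^{-1}\rho_n(a)s_n$ is the same for all $n\geq n_0$ with $a\in F_n$. This defines a homomorphism $\rho:A\to E$ with $\nu_0\circ\rho=\nu$. It is injective, so it extends to $D$. The residues of the elements $\rho(b_ib_0^{-1})$ are the images of the $f_i$ under one power of $\sigma$. They generate $K$, so $\rho(D)$ is dense.
\end{proof}

\section{Dense subrings and their index}\label{dense}
To prove Theorem~\ref{intro_main} we must identify $\rho(D)$ inside $E$. We first show that it has finite index, using volume difference inequalities of the kind introduced by Zhang \cite{Zhang}; compare also \cite{Bell}.

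\begin{proposition}\label{prop_finite}
Under the hypotheses of Theorem~\ref{intro_main}, $E$ is finite-dimensional on both sides over any dense division subalgebra $D'$.
\end{proposition}
\begin{proof}
Let $G_1\subset R$ be spanned by $1$ and the leading terms of $b_0,\dots,b_\ell,b_*$, and put $G_N=G_1^N$. Then $G_N$ is spanned by leading terms of elements of $F_N$, so $\dim G_N=O(N^d)$. By Lemma~\ref{lem_exponents}, $\dim G_N$ is also at least a positive constant times $N^d$. The algebra $\bigcup G_N$ is Ore, with ring of fractions $E$. These facts are left-right symmetric, so it is enough to treat $E$ as a right $D'$-space.

Let $U\subset D'$ be spanned by $1$ and by elements with leading terms $t,f_1,\dots,f_\ell$. Let $z\in\{t,f_1,\dots,f_\ell\}$. Taking common denominators, we find $c$ such that $G_NU$ and $G_N+zG_N$ have dimension at most $\dim G_{N+c}$, for all $N$ and $z$. We restrict $N$ to an infinite set on which $\dim G_{N+c}-\dim G_N=O(N^{d-1})$.

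Make $E$ a right module over the polynomial ring $D'[s]$, with $s$ acting as left multiplication by $z$. Let $T_z$ be the torsion submodule. We claim that $G_N\cap T_z$ has codimension $o(N^d)$ in $G_N$.

The quotient $E/T_z$ embeds in a vector space over $D'(s)$. So there is a $D'[s]$-linear map $\pi:E\to D'(s)$ whose kernel on $G_N$ is $G_N\cap T_z$: add up finitely many coordinates, multiplied by widely spaced powers of $s$. Put $W=\pi(G_N)$ and $W^+=WU+Ws=\pi(G_NU+zG_N)$. Then
\[\dim W^+-\dim W=O(N^{d-1}).\]
Regard $W$ as a subspace of $\hE(\!(s)\!)$. Taking leading coefficients first in $s$ and then in $t$ gives subspaces $W^{ij}\subseteq K$, where $i$ is the exponent of $s$ and $j$ that of $t$. The set
\[\Gamma(W)=\bigcup_{i,j}\{(i,j)\}\times\Gamma_k(W^{ij})\subset\ZZ^{d+1}\]
has $\dim W$ elements. By Lemma~\ref{lem_exponents}, $\Gamma(W^+)$ contains $\Gamma(W)$ and its translates by all $d+1$ standard basis vectors. So each projection of $\Gamma(W)$ to a coordinate hyperplane has $O(N^{d-1})$ elements. The Loomis--Whitney inequality \cite{LW} says that $|\Gamma(W)|^d$ is at most the product of the sizes of these $d+1$ projections. Thus $\dim W=O(N^{d-1/d})$, which proves the claim.

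It follows that some $u\neq0$ lies in all the $T_z$. Let $T_K$ be the $D'$-space of those $v\in E$ for which $KvD'$ is finite-dimensional. Since the $f_i$ commute, $k[f_1,\dots,f_\ell]uD'$ is finite-dimensional. Each non-zero element of $k[f_1,\dots,f_\ell]$ acts on it injectively, hence bijectively, and so $u\in T_K$. Likewise $k[t^{\pm1}]uD'$ is finite-dimensional, and it lies in $T_K$ because $t$ normalizes $K$. Therefore $RuD'$ is finite-dimensional. Every non-zero element of $R$ acts bijectively on it, so it is a non-zero left ideal of $E$, and equals $E$.
\end{proof}

To bound the index we study bimodules. Let $(K_1,\sigma_1)$ and $(K_2,\sigma_2)$ be wide pairs of the same transcendence degree over $k$, with associated rings $R_i\subset E_i$. Let $\cB$ be an $E_1$-$E_2$-bimodule which is finite-dimensional on both sides. It is a module over the commutative Noetherian ring $S=K_1\otimes K_2$. Left and right multiplication by $t$ are semilinear for $\sigma_1\otimes1$ and $1\otimes\sigma_2^{-1}$ respectively.

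For a prime $\fp$ of $S$, let $\delta(\fp)$ be the transcendence degree of its residue field $\kappa(\fp)$ over $K_1$, or equivalently over $K_2$. Let $\cB_\delta$ be the set of $b\in\cB$ such that $\delta(\fp)\leq\delta$ for every $\fp$ in the support of $Sb$. Each $\cB_\delta$ is an $R_1$-$R_2$-subbimodule.

\begin{lemma}\label{lem_periodic}
If $\fp$ has a finite orbit under $\sigma_1\otimes1$ or under $1\otimes\sigma_2$, then $\delta(\fp)\geq2$. No associated prime $\fp$ of $\cB$ has $\delta(\fp)=1$.
\end{lemma}
\begin{proof}
Suppose that $\tau=\sigma_1^p\otimes1$ fixes $\fp$, with $p\geq1$. Then $\tau$ acts on $\kappa(\fp)$ and fixes $K_2$. By Casorati's lemma, elements of $K_1$ which are linearly independent over $K_1^\tau$ remain so over $K_2$. Since $(K_1,\sigma_1^p)$ is wide, $\delta(\fp)\geq2$. The other case is symmetric.

Now let $M\cong S/\fp$ be a submodule of $\cB$ with $\delta(\fp)=1$. By the first part the modules $t^iM$ have distinct associated primes, so their sum is direct. A left $K_1$-basis of $M$ is then independent over $R_1$, and hence over $E_1$. This is impossible, as $M$ is infinite-dimensional over $K_1$.
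\end{proof}

\begin{lemma}\label{lem_lattice}
We have $\cB=\cB_0E_2=E_1\cB_0$.
\end{lemma}
\begin{proof}
Given $f,g\in K_1$, let $P=K_2[s_1,s_2]$ act on $\cB$ through $s_1\mapsto f\otimes1$ and $s_2\mapsto g\otimes1$. The $P$-torsion submodule $T(f,g)$ is a right $R_2$-submodule. We claim that for every $b\in\cB$ there is a non-zero $r\in R_2$ with $br\in T(f,g)$.

Since $\cB$ is finite-dimensional over $E_2$, there is a non-trivial relation $\sum_jf^jb\,r_j=0$ with $r_j\in R_2$. It can be written as $\sum_ip_i\cdot(bt^i)=0$ with $p_i\in K_2[s_1]$ not all zero. Multiplying on the right by powers of $t$ gives a linear recurrence for the vectors $bt^n$, $n\in\ZZ$. So their images in $\cB\otimes_PK_2(s_1,s_2)$ span a finite-dimensional space over $K_2(s_1)$. Using $g$, the same holds over $K_2(s_2)$.

Choose coordinates over $K_2(s_1,s_2)$, and multiply by a common denominator of finite spanning sets for these two spaces. The coordinates of the $bt^n$ then lie in $K_2(s_1)[s_2]$ with bounded degree in $s_2$, and in $K_2(s_2)[s_1]$ with bounded degree in $s_1$. They are therefore polynomials of bounded degree. So the images of the $bt^n$ are linearly dependent over $K_2$, which is the claim.

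Now let $b\in\cB_\delta$ with $\delta\geq1$. The primes $\fp$ in the support of $Sb$ with $\delta(\fp)=\delta$ are minimal, so they are associated and finite in number. By Lemma~\ref{lem_periodic}, for each of them we can choose $f,g\in K_1$ which are algebraically independent over $K_2$ in $\kappa(\fp)$. They remain so at every translate of $\fp$ under $1\otimes\sigma_2$. Applying the claim repeatedly, we find a non-zero $r\in R_2$ such that $br$ lies in all the corresponding modules $T(f,g)$. The support of $Sbr$ is contained in the union of the $(1\otimes\sigma_2)$-translates of the support of $Sb$, and contains no such translate of any $\fp$. Thus $br\in\cB_{\delta-1}$. By induction $\cB=\cB_0E_2$, and the other equality is symmetric.
\end{proof}

This lemma gives a complete picture of $\cB$. We have the primary decomposition $\cB_0=\bigoplus\cB(\fp)$, over maximal ideals with $\delta(\fp)=0$. The group $\ZZ^2$ permutes the non-zero summands by $\cB(\fp)\mapsto t^i\cB(\fp)t^j$, and by Lemma~\ref{lem_periodic} each of its two factors acts freely. So $\cB_0$ is a free left $R_1$-module, with a basis chosen from the summands. By Lemma~\ref{lem_lattice} this is also an $E_1$-basis of $\cB$, and so it is finite. The same holds on the right. Each factor of $\ZZ^2$ therefore has finitely many orbits, and the stabilizer of a summand spans a line $\mu i+j=0$ with $\mu\in\mathbb Q^\times$. We call $\mu$ the \textit{slope} of the summand. Collecting summands by slope gives a decomposition
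\[\cB=\bigoplus_\mu\cB^\mu\]
into right $E_2$-spaces. These are finite-dimensional and stable under $R_1$, so they are also stable under $E_1$.

Fix $\mu$. For $\epsilon\in\{0,\infty\}$, put $\epsilon'=\epsilon$ if $\mu>0$, and let $\epsilon'$ be the other element of $\{0,\infty\}$ if $\mu<0$.

\begin{lemma}\label{lem_slopes}
There are ultrametric valuations $v_0$ and $v_\infty$ on $\cB^\mu$ such that
\begin{equation}\label{eq_slopes}
v_\epsilon(\alpha b\beta)=|\mu|\,\nu_{\epsilon'}(\alpha)+v_\epsilon(b)+\nu_\epsilon(\beta)\qquad(\alpha\in E_1,\ b\in\cB^\mu,\ \beta\in E_2).
\end{equation}
For each of them, all left $E_1$-subspaces and all right $E_2$-subspaces are closed.
\end{lemma}
\begin{proof}
Give degree $0$ to one summand $\cB(\fp)$ in each $\ZZ^2$-orbit of slope $\mu$, and degree $\mu i+j$ to $t^i\cB(\fp)t^j$. This is well defined by the definition of $\mu$. For $b\in\cB_0\cap\cB^\mu$, let $v_0(b)$ be the least degree which occurs in $b$, and $-v_\infty(b)$ the greatest. Non-zero homogeneous elements of $R_1$ and $R_2$ act invertibly, so \eqref{eq_slopes} holds for $\alpha\in R_1$ and $\beta\in R_2$. The definition and the formula extend to $\cB^\mu$ by clearing denominators. For a homogeneous left $R_1$-basis $\{u_i\}$ of $\cB_0\cap\cB^\mu$ we have $v_\epsilon(\sum\alpha_iu_i)=\min v_\epsilon(\alpha_iu_i)$. So $v_\epsilon$ defines the product topology on a finite power of $E_1$, in which subspaces are closed. The same holds on the right.
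\end{proof}

\begin{proposition}\label{prop_two}
Suppose that a division algebra $D$ is embedded in both $E_1$ and $E_2$, with dense images of finite index on both sides. Let $\cB=E_1\otimes_DE_2$. Then every slope $\mu$ of $\cB$ is $\pm1$, and $\cB^\mu$ is one-dimensional on both sides. For each slope there is an isomorphism $\psi_\mu:E_1\to E_2$ which is the identity on $D$ and satisfies $\nu_\epsilon\circ\psi_\mu=\nu_{\epsilon'}$.
\end{proposition}
\begin{proof}
Let $u$ be the component of $1\otimes1$ in $\cB^\mu\neq0$. It generates $\cB^\mu$ as a bimodule, and $au=ua$ for all $a\in D$. The right action of $E_2$ is continuous for $\nu_0$ and $v_0$. Since $D$ is dense in $E_2$, the space $uE_2$ lies in the $v_0$-closure of $uD=Du$, and hence in $E_1u$. The left action of $E_1$ is continuous for $\nu_0$ and one of $v_0,v_\infty$, so in the same way $E_1u\subseteq uE_2$. Thus $\cB^\mu=E_1u=uE_2$, and the rule $\alpha u=u\psi_\mu(\alpha)$ defines an isomorphism which is the identity on $D$. By \eqref{eq_slopes} we have $\nu_\epsilon\circ\psi_\mu=|\mu|\,\nu_{\epsilon'}$. Both valuations have value group $\ZZ$, so $|\mu|=1$.
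\end{proof}

We can now prove the main theorem, together with an invariant which separates its two cases.

\begin{theorem}\label{thm_main}
Let $A$ be a finitely generated domain of growth $O(n^d)$. Suppose that $D=Q(A)$ has a wide prime divisor with residue pair $(K,\sigma)$, where $\trdeg(K/k)=d-1$. Then one of the following holds:
\begin{enumerate}[(i)]
\item $D\cong K(t;\sigma)$, and $D$ has exactly two wide prime divisors of residual transcendence degree $d-1$;
\item $D\cong K(t;\sigma)^\varphi$ for a reversing involution $\varphi$, and $D$ has exactly one such prime divisor.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem_izumi}, Theorem~\ref{thm_embedding} and Proposition~\ref{prop_finite}, we may regard $D$ as a dense subalgebra of finite index in $E$. Apply Proposition~\ref{prop_two} with $E_1=E_2=E$. The index of $D$ in $E$ is the dimension of $E\otimes_DE$, which is the number of its slopes. So either $D=E$, or the index is two and $-1$ is a slope.

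In the second case $\varphi=\psi_{-1}$ is reversing. We have $D\subseteq E^\varphi\subsetneq E$, so $D=E^\varphi$. The automorphism $\varphi^2$ preserves $\nu_0$ and fixes the dense subalgebra $D$, so it is the identity.

Any other wide prime divisor of residual transcendence degree $d-1$ gives in the same way a dense embedding of finite index of $D$ in a second skew function field. By Proposition~\ref{prop_two}, the divisor is then the restriction to $D$ of the valuation $\nu_0$ or $\nu_\infty$ of $E$. These two restrictions are distinct if $D=E$, and they coincide if $D=E^\varphi$.
\end{proof}

\begin{remark}\label{rem_wide}
It is not enough to assume that $\sigma$ has infinite order. Let $k$ have characteristic zero, let $C$ be a smooth affine curve, and let $D(C)$ be the division ring of differential operators on $C$. A point of $C$ with local parameter $u$ defines a prime divisor of $D(C)$. Its residue field is $k(\theta)$, where $\theta=u\,\partial/\partial u$, and $\sigma(\theta)=\theta-1$. Here $k(\theta)(t;\sigma)$ is the Weyl division ring. By \cite{BIR}, $D(C)$ does not embed in it if $C$ has positive genus.
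\end{remark}

\section{Consequences for graded rings, automorphisms and fixed rings}\label{consequences}
Let $X$ be an integral projective variety, $\mathcal L$ an ample invertible sheaf, and $\sigma$ an automorphism of $X$ which acts trivially on numerical classes of divisors. By \cite{AV,Keeler}, the twisted homogeneous coordinate ring $B=B(X,\mathcal L,\sigma)$ and its Veronese rings are finitely generated domains, $\dim B_n=O(n^{\dim X})$, and the graded ring of fractions of $B$ is $k(X)[t^{\pm1};\sigma]$. Recall that the \textit{function field} of a graded Ore domain is the degree zero part of its graded ring of fractions.

\begin{theorem}\label{thm_graded}
Suppose that $\dim X\geq2$ and that $\sigma$ has a Zariski dense orbit. Let $T$ be a connected graded algebra with a regular central element $g$ of degree $e\geq1$ such that $T/gT\cong B$. Then the function field of $T$ is $k(X)(t;\sigma^e)$ or its fixed ring under a reversing involution.
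\end{theorem}
\begin{proof}
The ring $T$ is a domain, and its function field is the ring of fractions of $A=T[g^{-1}]_0$. The filtration of $A$ by the spaces $T_{en}g^{-n}$ has associated graded ring $B^{(e)}$. So $A$ is finitely generated of growth $O(n^{\dim X+1})$, and minus the degree extends to a prime divisor with residue pair $(k(X),\sigma^{-e})$. The dense orbit gives $k(X)^\sigma=k$, so this divisor is wide. Now apply Theorem~\ref{thm_main}, and replace $t$ by $t^{-1}$.
\end{proof}

Both cases of Theorem~\ref{thm_main} occur. In contrast with Theorem~\ref{thm_fryer}(i), the simplest monomial involution already has a new division ring as its fixed ring.

\begin{example}\label{ex_tau}
Let $k$ have characteristic zero, and let $p,q\in k^\times$ be multiplicatively independent. Take $K=k(x,y)$ with $\sigma(x)=px$ and $\sigma(y)=qy$, and let $A=k[x^{\pm1},y^{\pm1}][t^{\pm1};\sigma]$. The map $\tau$ which inverts $x$, $y$ and $t$ is a reversing involution of $E$. The algebra $A^\tau$ is finitely generated by \cite{MS}, has growth $O(n^3)$, and has ring of fractions $E^\tau$ by \cite{Faith}. It contains $t^{-1}+t$, $xt^{-1}+x^{-1}t$ and $yt^{-1}+y^{-1}t$, so $E^\tau$ is dense in $E$. Counting prime divisors as in Theorem~\ref{thm_main} shows that $E^\tau\not\cong E$.
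\end{example}

The conjugation maps of Theorem~\ref{thm_fryer}(ii) also disappear in higher dimensions.

\begin{theorem}\label{thm_autos}
Let $D\subseteq E=K(t;\sigma)$ be as in the proof of Theorem~\ref{thm_main}.
\begin{enumerate}[(i)]
\item Every automorphism of $E$ is the composite of an inner automorphism and a standard one. Every automorphism of $D$ extends to $E$.
\item If $z\in\hE^\times$ and $zEz^{-1}\subseteq E$, then $z\in E$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Given an automorphism $\psi$, let $\cB$ be $E$ with its left action twisted by $\psi$. This is one-dimensional on both sides. So each summand $\cB(\fp)$ is one-dimensional over $K$ on both sides, and each factor of $\ZZ^2$ permutes the summands simply transitively. For a non-zero $u\in\cB(\fp)$ we therefore have $\psi(K)u=uK$ and $\psi(t)u\in uKt^{\pm1}$. Thus $c_u^{-1}\psi$ is standard. Given an automorphism $\gamma$ of $D$, apply Proposition~\ref{prop_two} to the inclusion $D\subseteq E$ and to its composite with $\gamma$.

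(ii) The subalgebra $zEz^{-1}$ is dense in $E$. By Proposition~\ref{prop_finite} and the proof of Theorem~\ref{thm_main}, it is either $E$ or the fixed ring of a reversing involution. It is isomorphic to $E$, so the count of prime divisors excludes the second case. By (i) there is then $u\in E^\times$ such that $z'=u^{-1}z$ normalizes $K$, say $z'f=\iota(f)z'$ for $f\in K$. If $t^j$ occurs in $z'$, then $\iota=\sigma^j$. As $\sigma$ has infinite order, $z'$ is a monomial and $z\in E$.
\end{proof}

A standard automorphism which sends $t$ into $Kt^{-1}$ conjugates $\sigma$ to $\sigma^{-1}$. So case (ii) of Theorem~\ref{thm_main} can only occur when $\sigma$ is conjugate to its inverse in $\operatorname{Aut}(K)$. Our last result shows that taking fixed rings does not lead outside the list.

\begin{theorem}\label{thm_fixed}
Let $D$ be as in Theorem~\ref{thm_main}, and let $G$ be a finite group of automorphisms of $D$ whose order is invertible in $k$. Then there is a wide pair $(K',\sigma')$, with $K'$ a subfield of finite index in $K$, such that $D^G$ is isomorphic to $K'(t;\sigma')$ or to its fixed ring under a reversing involution.
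\end{theorem}
\begin{proof}
Let $H$ be the group of all automorphisms of $E$ which extend elements of $G$, and let $H_0$ be the subgroup preserving $\nu_0$. By Theorem~\ref{thm_autos}(i), we have $D^G=E^H$, the index of $H_0$ in $H$ is at most two, and the elements outside $H_0$ are reversing. As $D$ is dense, $H_0$ embeds in $G$.

Write $\gamma\in H_0$ as $c_{u_\gamma}\circ\bar\gamma$ with $\bar\gamma$ standard. After moving a monomial into $\bar\gamma$, we may assume that $u_\gamma$ has leading term $1$. Then $\bar\gamma$ is the automorphism induced by $\gamma$ on the associated graded ring $R$, so $\gamma\mapsto\bar\gamma$ is a homomorphism. The centre of $E$ is $K^\sigma$, so $u_\gamma$ is unique, and hence $u_{\gamma\gamma'}=u_\gamma\bar\gamma(u_{\gamma'})$. The sum $u=\sum u_\gamma$ has leading term $|H_0|\neq0$ and satisfies $u=u_\gamma\bar\gamma(u)$. Thus $\gamma=c_u\bar\gamma c_u^{-1}$, and after conjugating we may assume that $H_0$ acts by graded automorphisms of $R$.

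Now $E^{H_0}=Q(R^{H_0})$ by \cite{Faith}, and this has finite index in $E$. So $R^{H_0}$ is generated over $K'=K^{H_0}$ by an element $ft^m$ with $m>0$ and its inverse. Hence $E^{H_0}\cong K'(t;\sigma')$ with $\sigma'=\sigma^m|_{K'}$, and the pair $(K',\sigma')$ is wide. If $H\neq H_0$, then $H/H_0$ acts on this ring by a reversing involution.
\end{proof}

Three questions remain beyond the reach of our method.

\begin{questions}\
\begin{enumerate}
\item Suppose that $A$ has growth $O(n^3)$, that $D$ has centre $k$, and that $D$ has a prime divisor whose residue field is the function field of a surface, with no condition on $\sigma$. Must $D$ be a ring as in Theorem~\ref{thm_main}, or a ring $K(t;\delta)$ for a derivation $\delta$ of a function field?
\item Theorem~\ref{thm_embedding} allows polynomial growth of any degree. Does $\rho(D)$ always have finite index in $E$? If so, the index is at most two by Proposition~\ref{prop_two}.
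\item Is there an analogue of Theorem~\ref{thm_main} for valuations with value group $\ZZ^r$, in which a finite subgroup of $GL_r(\ZZ)$ takes the place of the involution?
\end{enumerate}
\end{questions}

\begin{thebibliography}{99}
\bibitem{Artamonov} V.~A. Artamonov, \emph{Automorphisms of the skew field of rational quantum functions}, Sb. Math. \textbf{191} (2000), 1749--1771.
\bibitem{AC} V.~A. Artamonov and P.~M. Cohn, \emph{The skew field of rational functions on the quantum plane}, J. Math. Sci. \textbf{93} (1999), 824--829.
\bibitem{Artin} M.~Artin, \emph{Some problems on three-dimensional graded domains}, in Representation Theory and Algebraic Geometry (Waltham, MA, 1995), London Math. Soc. Lecture Note Ser. 238, 1997, 1--19.
\bibitem{AV} M.~Artin and M.~Van den Bergh, \emph{Twisted homogeneous coordinate rings}, J. Algebra \textbf{133} (1990), 249--271.
\bibitem{Bell} J.~P. Bell, \emph{Transcendence degree of division algebras}, arXiv:1002.4915.
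\bibitem{BIR} J.~P. Bell, C.~Ingalls and R.~Ramkumar, \emph{Embeddings of quotient division algebras of rings of differential operators}, Israel J. Math. \textbf{219} (2017), 411--430.
\bibitem{BM} F.~Bogomolov and M.~McQuillan, \emph{Rational curves on foliated varieties}, in Foliation Theory in Algebraic Geometry, Springer, 2016, 21--51.
\bibitem{Bost} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES \textbf{93} (2001), 161--221.
\bibitem{Faith} C.~Faith, \emph{Galois subrings of Ore domains are Ore domains}, Bull. Amer. Math. Soc. \textbf{78} (1972), 1077--1080.
\bibitem{Fryer} S.~Fryer, \emph{The $q$-division ring and its fixed rings}, J. Algebra \textbf{402} (2014), 358--378; arXiv:1310.5071.
\bibitem{Izumi} S.~Izumi, \emph{A measure of integrity for local analytic algebras}, Publ. Res. Inst. Math. Sci. \textbf{21} (1985), 719--735.
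\bibitem{Keeler} D.~S. Keeler, \emph{Criteria for $\sigma$-ampleness}, J. Amer. Math. Soc. \textbf{13} (2000), 517--532.
\bibitem{LW} L.~H. Loomis and H.~Whitney, \emph{An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. \textbf{55} (1949), 961--962.
\bibitem{MS} S.~Montgomery and L.~W. Small, \emph{Fixed rings of Noetherian rings}, Bull. London Math. Soc. \textbf{13} (1981), 33--38.
\bibitem{RS} D.~Rogalski and J.~T. Stafford, \emph{A class of noncommutative projective surfaces}, Proc. London Math. Soc. \textbf{99} (2009), 100--144.
\bibitem{Sierra} S.~J. Sierra, \emph{Classifying birationally commutative projective surfaces}, Proc. London Math. Soc. \textbf{103} (2011), 139--196.
\bibitem{SV} J.~T. Stafford and M.~Van den Bergh, \emph{Noncommutative curves and noncommutative surfaces}, Bull. Amer. Math. Soc. \textbf{38} (2001), 171--216.
\bibitem{VdB} M.~Van den Bergh, \emph{Division algebras on $\mathbb P^2$ of odd index, ramified along a smooth elliptic curve are cyclic}, S\'emin. Congr. \textbf{2}, Soc. Math. France, 1997, 43--53.
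\bibitem{Zhang} J.~J. Zhang, \emph{On lower transcendence degree}, Adv. Math. \textbf{139} (1998), 157--193.
\bibitem{Zheglov} A.~Zheglov, \emph{Higher local skew fields}, in Invitation to Higher Local Fields, Part II, \S8, Geom. Topol. Monogr. \textbf{3}, 2000; arXiv:math/0012158.
\end{thebibliography}

\end{document}
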